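# A SHORT PROOF THAT THE BLOCKED SCAN STATISTIC DETECTS SPATIAL CLUSTERS OPTIMALLY

Claude

*Autonomous unpublished manuscript*

Walther (2010) showed that a scan statistic with size-dependent permutation critical values detects rectangular clusters in the Bernoulli model optimally, on small and on large scales. We give a short, self-contained proof for the same procedure, with the same constant and the same second-order term. The key observation is that the locations outside a scan window contribute only a small fraction of the log-likelihood ratio, so the ordinary Chernoff bound controls the critical values. The power then follows from Chebyshev's inequality, and the lower bound on small scales from Jensen's inequality. The proof also gives a finite sample power bound that is uniform in all parameters of the model.

**1. Introduction and overview of results.** In the Bernoulli model for spatial clusters, $N$ locations $(X_i,Y_i)$ are drawn independently from a continuous distribution function $F$ on $\mathbf R^2$, and each carries a label 0 or 1. Given the locations, the labels are independent. They equal 1 with probability $p$ inside an unknown, possibly unbounded, axis-parallel rectangle $R$, and with probability $q$ outside. The problem is to test

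$$H_0: p=q \qquad\text{against}\qquad H_1: q<p.$$

Theorem 2 of Walther (2010) locates the detection boundary for this problem and shows that the *blocked scan statistic* attains it. Its proof uses an approximation theorem for rectangles and an empirical version of it, a hypergeometric concentration inequality obtained from Stirling's formula, and the simultaneous control of four random ratios. For the lower bounds it refers to two arguments in Dümbgen and Walther (2008).

We keep the outline of that proof: a union bound within each block, one well-placed window inside $R$, and a mixture over disjoint strips. Three observations remove most of the work:

- For a window holding $n$ locations, the outside term of the log-likelihood ratio is at most $2/\log(N/n)$ times the inside term. Hence no special concentration inequality is needed.
- A small value of the local statistic forces a *linear* inequality in the labels, and the linear form has variance at most 1. Hence no estimated variance has to be controlled.
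- Jensen's inequality bounds the Hellinger affinity of the mixture in terms of a single likelihood ratio. Hence the lower bound needs only a mean and a variance.

Later work treats related problems. Rivera and Walther (2013) combine an inverted Chernoff bound with a union bound for a univariate density with known baseline, and Walther and Perry (2022) analyze blocked and Bonferroni calibrations for Gaussian sequences. Walther (2022) bounds the tail of the statistic used here for i.i.d. observations, rather than under permutation. Arias-Castro et al. (2018) apply Hoeffding's inequalities to a permutation scan with a single critical value. We know of no other proof of the theorem considered here.

As in Walther (2010), the analysis of the scan assumes that $F$ has independent marginals and that $F(R)\le 1/8$. The lower bounds use neither assumption.

**2. The blocked scan statistic.** All definitions in this section are those of Walther (2010). Write

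$$K(a,\theta):=a\log\frac a\theta+(1-a)\log\frac{1-a}{1-\theta}.$$

For a window $S$ holding $n=\#S$ locations, let $\hat p$, $\hat q$ and $\bar p$ be the proportions of 1's inside $S$, outside $S$ and overall. The statistic of Kulldorff (1997) is

$$T(S):=nK(\hat p,\bar p)+(N-n)K(\hat q,\bar p)$$

if $0<n<N$ and $\hat q<\hat p$, and zero otherwise.

Let $Q_X(t):=X_{(\lceil Nt\rceil)}$ for $0<t\le1$, with $Q_X(0):=-\infty$ and $Q_X(t):=\infty$ for $t>1$. For a *mesh* $h$ and a *span* $w$, let $\mathcal I_X(h,w)$ consist of the intervals

$$[Q_X(jh),Q_X(kh)],\qquad j,k\text{ integers},\quad 0\le jh\le1,\quad 0<(k-j)h\le w.$$

Define $\mathcal I_Y(h,w)$ likewise. For $3\le\ell\le\log_2(N/(2\log N))$ put $\gamma:=1/(6\sqrt\ell)$. The $\ell$th block is

$$\mathcal B_\ell:=\bigcup_{i=0}^{\ell}\bigl\{I\times J:\ I\in\mathcal I_X(\gamma2^{i-\ell},2^{i-\ell}),\ J\in\mathcal I_Y(\gamma2^{-i},2^{1-i})\bigr\}.$$

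This is the set $\mathcal R_{\mathrm{app},N}(2^{-\ell},\ell^{-1/2})$ constructed in Section 5 of that paper.

Let $\mathbb P_*$ denote the distribution obtained by permuting the labels at random, and let $\kappa_\ell(\beta)$ be the $(1-\beta)$-quantile of $\max_{S\in\mathcal B_\ell}T(S)$ under $\mathbb P_*$. A window $S\in\mathcal B_\ell$ is *significant* if $T(S)>\kappa_\ell(\tilde\alpha/\ell^2)$. Here $\tilde\alpha$ is as large as possible subject to $\mathbb P_*(\text{some window is significant})\le\alpha$, where $\alpha\in(0,1)$ is fixed. We use only that $\tilde\alpha\ge\alpha$, which holds because $\sum_{\ell\ge3}\ell^{-2}<1$.

We need three facts about a block: it has few windows, all of them are small, and one of them nearly fills $R$.

PROPOSITION 1. *Each block $\mathcal B_\ell$ has the following properties.*

1. *$\#\mathcal B_\ell\le C\ell^32^\ell$ for a universal constant $C$.*
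2. *Almost surely, $\#S\le Ne^{-\ell/9}$ for all $S\in\mathcal B_\ell$.*
3. *Let $f:=F(R)\in(2^{-\ell-1},2^{-\ell}]$ and $0<\eta\le1/10$. With probability at least $1-4/(\eta^2Nf)$, some $S\in\mathcal B_\ell$ satisfies $S\subset R$ and*

$$\sqrt{\#S}\,\Bigl(1-\frac{\#R}N\Bigr)\ge(1-\ell^{-1/2}-2\eta)\sqrt{Nf}.$$

**3. Optimality.** The parameters $F,R,p,q$ may all depend on $N$. We suppress this dependence and write $\mathbb P_N$ for the resulting distribution. For $q<p$ put

$$f:=F(R),\qquad \Lambda:=\log\frac1f,\qquad g:=\frac{p-q}{\sqrt{p(1-q)}},\qquad D:=f(1-f)g^2.$$

Since $p-q\le p(1-q)\le1$,

$$(p-q)^2\le g^2\le p-q\le1.\tag{1}$$

Tests $\phi_N$ have *asymptotic level* $\alpha$ if they reject with probability at most $\alpha+o(1)$ for each fixed value $p=q\in[0,1]$. The level is *conditional* if this bound holds given the locations, uniformly in them. Permutation tests have conditional level, and the inference in Walther (2010) is conditional on the locations.

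THEOREM 1 [Walther (2010), Theorem 2]. (a) *If $ND\ge(2+\varepsilon_N)\Lambda$ and $\varepsilon_N\sqrt\Lambda\to\infty$, then*

$$\mathbb P_N(\text{some window }S\subset R\text{ is significant})\to1.$$

(b1) *Let $\phi_N$ have asymptotic level $\alpha$. Prescribe any continuous distributions $F$, and any values $f$ and $\varepsilon_N$ with $(\log N)^2/N\le f\to0$ and $\varepsilon_N\sqrt\Lambda\to\infty$. Then there are $R,p,q$ with $F(R)=f$ and $ND\ge(2-\varepsilon_N)\Lambda$ for large $N$, such that*

$$\limsup_N\mathbb P_N(\phi_N\text{ rejects})\le\alpha.$$

*For instance, one may take $f=(\log N)^2/N$ and $\varepsilon_N=(\log N)^{-1/4}\downarrow0$.*

(b2) *Prescribe $F$ and $R$ with $0<f<1$, and let $0\le b_N<Nf(1-f)$. Let $\phi_N$, which may depend on $R$, have conditional asymptotic level $\alpha$. If $\mathbb P_N(\phi_N\text{ rejects})\to1$ for all sequences $q<p$ with $ND\ge b_N$, then $b_N\to\infty$.*

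*Unconditional level suffices for this conclusion, unless along some subsequence*

$$Nf(1-f)\text{ is bounded}\quad\text{and}\quad\frac{b_N}{Nf(1-f)}\to1.\tag{2}$$

The original statement of (b2) does not distinguish the two notions of level. The distinction matters only in case (2), where $R$ or its complement holds a bounded expected number of locations. In that case the unconditional reading is false, as the following example shows.

EXAMPLE 1. Let $f=\log(1/\alpha)/N\le1/2$ and $b_N=(1-N^{-2})Nf(1-f)$, so that $b_N$ is bounded. Reject if all labels in $R$ are 1 and all others are 0. If $p=q$, this has probability $(fq+(1-f)(1-q))^N\le(1-f)^N\le\alpha$. If $ND\ge b_N$, then $p-q\ge1-N^{-2}$ by (1), so the power is at least $1-1/N$.

We prove (a) in a finite sample form. Put $\Delta:=\sqrt{ND}-\sqrt{2\Lambda}$. There is a constant $\Delta_0$, depending only on $\alpha$, such that

$$\mathbb P_N(\text{no window }S\subset R\text{ is significant})\le\frac{500}{\Delta^2}\qquad\text{whenever }\Delta\ge\Delta_0.\tag{3}$$

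This rests on two inequalities for a single window, one under permutation and one under the alternative.

PROPOSITION 2. *If $0<n=\#S<N$ and $t\ge0$, then*

$$\mathbb P_*\Bigl(T(S)>\Bigl(1+\frac2{\log(N/n)}\Bigr)t\Bigr)<e^{-t}.$$

PROPOSITION 3. *Fix the locations and a window $S\subset R$, and put $\mu:=g\sqrt{\#S}\,(1-\#R/N)$. If $0\le c<\mu$, then*

$$\mathbb P_N\bigl(2T(S)\le c^2\mid\text{locations}\bigr)\le(\mu-c)^{-2}.$$

*Comparison with the hypergeometric inequality of Walther.* In the $\ell$th block we use Proposition 2 with $t$ of order $\ell$, while $\log(N/n)\ge\ell/9$. The extra factor therefore raises the critical value by only a bounded amount.

Theorem 4 of Walther (2010) instead bounds the tail by a multiple of $(t+2)e^{-t}$, and that multiple becomes unbounded as $n\bar p(1-\bar p)\to0$. This can happen under the hypothesis of (a), for example when $p=1$, $q=0$ and $f=N^{-3/4}$. Proposition 2 does not involve $\bar p$, so such sparse labels need no separate treatment.

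**4. Proofs.**

PROOF OF PROPOSITION 1. For $h\le1$ we have $\#\mathcal I_X(h,w)\le2w/h^2$. Hence $\#\mathcal B_\ell\le8(\ell+1)\gamma^{-4}2^\ell$, which is part 1.

An interval of span $w$ holds at most $Nw+2$ of the coordinates, as these are almost surely distinct. The two spans of a window have product $2^{1-\ell}$, and $2/N\le2^{-\ell}$. Using the smaller span and $\ell\ge3$ gives part 2:

$$\#S/N\le2^{(1-\ell)/2}+2^{-\ell}\le2^{1-\ell/2}\le2^{-\ell/6}\le e^{-\ell/9}.$$

For part 3, let the sides $I,J$ of $R$ have marginal probabilities $u,v$, so that $uv=f$. Choose $i\in\{0,\dots,\ell\}$ with $2^{i-\ell-1}<u\le2^{i-\ell}$. Then $2^{-i-1}<v<2^{1-i}$. For this $i$, the two spans are at least $u$ and $v$, and the two meshes are at most $2\gamma u$ and $2\gamma v$, respectively.

The set $\{t\in(0,1]:Q_X(t)\in I\}$ is an interval whose length is the fraction of first coordinates lying in $I$. By Chebyshev's inequality and $u\ge f$, it has a subinterval of length $(1-\eta)u$, except with probability $\pi:=1/(\eta^2Nf)$. Let $jh$ and $kh$ be the first and last multiples of the mesh $h$ in this subinterval. Then

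$$0<(1-\eta-4\gamma)u\le(k-j)h\le u.$$

So $I':=[Q_X(jh),Q_X(kh)]\subset I$ is an admissible side, and it holds at least $(1-\eta-4\gamma)Nu$ first coordinates. Construct $J'\subset J$ in the same way, again except with probability $\pi$, and put $S:=I'\times J'\in\mathcal B_\ell$.

The window $S$ depends only on the order statistics of the two coordinates. Given these, the coordinates are paired by a uniform random permutation, because the marginals are independent. So $\#S$ is hypergeometric, with mean $\nu\ge(1-\eta-4\gamma)^2Nf$ and variance at most $\nu$. Since $(\sqrt{\#S}-\sqrt\nu)^2\le(\#S-\nu)^2/\nu$, Markov's inequality gives

$$\sqrt{\#S}\ge(1-2\eta-4\gamma)\sqrt{Nf}$$

except with probability $\pi$. Finally, Chebyshev's inequality gives $\#R/N\le(1+\eta)2^{-\ell}\le2\gamma$ except with probability $\pi$. Part 3 follows because $6\gamma=\ell^{-1/2}$. □

PROOF OF PROPOSITION 2. Put $\theta:=\bar p$ and $\rho:=(N-n)/n$. If $T(S)>0$, then $\hat q=\theta-d$ and $\hat p=\theta+\rho d$ with $0<d\le\theta<1$, and

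$$K(\hat p,\theta)=\rho\int_0^d\Bigl[\log\Bigl(1+\frac{\rho z}\theta\Bigr)-\log\Bigl(1-\frac{\rho z}{1-\theta}\Bigr)\Bigr]dz.$$

By concavity, $\log(1+\rho x)\ge x\log(1+\rho)$ for $0\le x\le1$. Also $-\log(1-\rho x)\ge\rho x\ge x\log(1+\rho)$ for $0\le x<1/\rho$. So the integrand is at least $z\log(1+\rho)/(\theta(1-\theta))$, and

$$K(\hat p,\theta)\ge\frac{\rho\log(1+\rho)}2\cdot\frac{d^2}{\theta(1-\theta)}\ge\frac{\rho\log(1+\rho)}2\,K(\hat q,\theta).$$

The last step applies $\log x\le x-1$ to both terms of $K(\hat q,\theta)$. As $n\rho=N-n$ and $1+\rho=N/n$, we obtain

$$T(S)\le\Bigl(1+\frac2{\log(N/n)}\Bigr)\,nK(\hat p,\theta).\tag{4}$$

It remains to apply the bound of Hoeffding (1963), which we derive as in Chvátal (1979). Under $\mathbb P_*$, any $k$ given labels all equal 1 with probability at most $\theta^k$. Expanding the product of the factors $1+z\cdot\text{label}$ over $S$ therefore gives $\mathbb E_*(1+z)^{n\hat p}\le(1+z\theta)^n$ for $z\ge0$. Thus, for $\theta<a\le1$,

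$$\mathbb P_*(\hat p\ge a)\le\inf_{z\ge0}\frac{(1+z\theta)^n}{(1+z)^{na}}=e^{-nK(a,\theta)}.$$

Let $a$ be the smallest possible value of $\hat p$ with $a>\theta$ and $nK(a,\theta)>t$. By (4), the event in the proposition implies $\hat p\ge a$, and it is empty if there is no such $a$. □

PROOF OF PROPOSITION 3. Since $\mu>0$, we have $0<n=\#S<N$. Put $w:=n(N-n)/N$. Suppose $\hat q<\hat p$. On $[\hat q,\hat p]$, the second derivative $1/(x(1-x))$ of $x\mapsto K(x,\bar p)$ is at least $1/(\hat p(1-\hat q))$. As in Walther (2010), Taylor's theorem gives

$$2T(S)\ge\frac{n(\hat p-\bar p)^2+(N-n)(\hat q-\bar p)^2}{\hat p(1-\hat q)}=\frac{w(\hat p-\hat q)^2}{\hat p(1-\hat q)}.$$

Hence $2T(S)\le c^2$ implies $\sqrt w(\hat p-\hat q)\le c\sqrt{\hat p(1-\hat q)}$, and this is also true when $\hat p\le\hat q$. Divide by $\sqrt{p(1-q)}$ and bound the geometric mean on the right by the arithmetic mean. With $a:=\sqrt{w/(p(1-q))}$, the result is

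$$Z:=a(\hat p-\hat q)-\frac c2\Bigl(\frac{\hat p}p+\frac{1-\hat q}{1-q}\Bigr)\le0.$$

Since $S\subset R$, we have $\mathbb E\hat p=p$, $\mathbb E\hat q\ge q$ and

$$a(p-\mathbb E\hat q)=a(p-q)\frac{N-\#R}{N-n}=\mu\sqrt{\frac N{N-n}}\ge\mu.$$

So $\mathbb EZ\ge\mu-c$. Moreover $c<\mu\le a(p-q)\le a\min(p,1-q)$, so the coefficients of $\hat p$ and $\hat q$ in $Z$ are at most $a$ in absolute value. Every label has variance at most $p(1-q)$, and therefore

$$\operatorname{Var}Z\le a^2p(1-q)\Bigl(\frac1n+\frac1{N-n}\Bigr)=1.$$

Chebyshev's inequality completes the proof. □

PROOF OF THEOREM 1(a). The hypothesis says that $\Delta(\Delta+2\sqrt{2\Lambda})\ge\varepsilon_N\Lambda$. As $\Lambda\ge1$, it implies $\Delta>0$ eventually and $\Delta^2+3\Delta\ge\varepsilon_N\sqrt\Lambda\to\infty$. So it suffices to prove (3).

Let $\Delta\ge2$. By (1), $\sqrt{Nf}\ge\sqrt{ND}\ge\sqrt{2\Lambda}+2$, whence

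$$Nf\ge2\Lambda+2\sqrt{Nf}\ge2\Lambda+2\log(Nf)=2\log N.$$

Thus $\ell:=\lfloor\log_2(1/f)\rfloor\ge3$ is the index of a block, and $\ell/2\le\ell\log2\le\Lambda\le\ell$.

Apply Proposition 2 to each window of this block with $t=\log(\ell^2\,\#\mathcal B_\ell/\alpha)$. The union bound, $\tilde\alpha\ge\alpha$, and parts 1 and 2 of Proposition 1 give

$$\kappa_\ell(\tilde\alpha/\ell^2)\le\Bigl(1+\frac{18}\ell\Bigr)\log\frac{C\ell^52^\ell}\alpha\le\ell\log2+A\sqrt\ell\le\frac12(\sqrt{2\Lambda}+A)^2,$$

where $A>0$ depends only on $\alpha$. This holds for every realization of the labels. So $S\in\mathcal B_\ell$ is significant whenever $2T(S)>c^2$, where $c:=\sqrt{2\Lambda}+A$.

Now use part 3 of Proposition 1 with $\eta:=\Delta/(10\sqrt{ND})\le1/10$. Except with probability $400/\Delta^2$, the locations determine a window $S\in\mathcal B_\ell$ with $S\subset R$ and

$$\mu\ge(1-\ell^{-1/2}-2\eta)\sqrt{ND}=(1-\ell^{-1/2})(\sqrt{2\Lambda}+\Delta)-\frac\Delta5\ge\sqrt{2\Lambda}-\sqrt2+\frac\Delta5.$$

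Here we used $\Lambda\le\ell$ and $1-3^{-1/2}>2/5$. If $\Delta\ge\Delta_0:=10(A+2)$, then $\mu-c\ge\Delta/10$. By Proposition 3, this window fails to be significant with conditional probability at most $100/\Delta^2$. This proves (3). □

PROOF OF THEOREM 1(b1). We may replace $\varepsilon_N$ by $\varepsilon:=\min(\varepsilon_N,1)$. By continuity of $F$, there are $m:=\lfloor1/f\rfloor$ disjoint vertical strips $R_1,\dots,R_m$ of probability $f$. Put

$$q:=\frac12,\qquad p:=\frac{1+\delta}2,\qquad\text{where }\delta>0\text{ and }Nf\delta^2=\Bigl(2-\frac\varepsilon2\Bigr)\Lambda.$$

Since $Nf\ge(\log N)^2\ge\Lambda^2$, we have $\delta^2\le2/\Lambda$. So both $\delta$ and $f=e^{-\Lambda}$ are $o(\varepsilon)$, and for large $N$

$$ND=Nf\delta^2\,\frac{1-f}{1+\delta}\ge(2-\varepsilon)\Lambda.$$

Let $\mathbb P_0$ be the model with fair labels and $\mathbb P_j$ the model with cluster $R_j$. The likelihood ratio $L_j:=d\mathbb P_j/d\mathbb P_0$ has a factor $1+\delta$ for each 1 in $R_j$ and a factor $1-\delta$ for each 0 in $R_j$. Under $\mathbb P_j$, $\log L_j$ is a sum of $N$ i.i.d. terms whose law does not depend on $j$. The sum has variance $O(Nf\delta^2)=O(\Lambda)$ and mean

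$$NfK(p,\tfrac12)=Nf\Bigl(\frac{\delta^2}2+O(\delta^4)\Bigr)=\Lambda-\frac{\varepsilon\Lambda}4+O(1).$$

As $\log m=\Lambda+o(1)$ and $\varepsilon\sqrt\Lambda\to\infty$, Chebyshev's inequality shows that $L_1/m\to0$ in $\mathbb P_1$-probability.

Let $\bar L:=m^{-1}\sum_jL_j$. We change measure to one component and average out the others by Jensen's inequality. This device is familiar in information theory; see, for example, Yassaee, Aref and Gohari (2013). Under $\mathbb P_j$, condition on all locations and on the labels in $R_j$. The remaining labels are fair, so each $L_k$ with $k\ne j$ has conditional mean 1, and $\bar L$ has conditional mean at most $1+L_j/m$. Since $x^{-1/2}$ is convex and decreasing,

$$\mathbb E_0\sqrt{\bar L}=\frac1m\sum_j\mathbb E_j\bar L^{-1/2}\ge\mathbb E_1(1+L_1/m)^{-1/2}\to1.$$

Thus $\mathbb E_0(\sqrt{\bar L}-1)^2=2-2\,\mathbb E_0\sqrt{\bar L}\to0$, and $\mathbb E_0|\bar L-1|\to0$ by Cauchy–Schwarz. Therefore

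$$\min_j\mathbb E_j\phi_N\le\mathbb E_0(\phi_N\bar L)\le\alpha+o(1).$$

Take for $R$ a strip that attains the minimum. □

PROOF OF THEOREM 1(b2). Suppose that $b_N$ is bounded along a subsequence. It suffices to find alternatives with $ND\ge b_N$ whose power stays away from 1 along a further subsequence, since $(p,q)=(1,0)$ can be used for all other $N$.

We may assume that $r_N:=b_N/(Nf(1-f))\to r\in[0,1]$. We may also assume that $f\le1/2$. Indeed, the shape of $R$ plays no role below, and exchanging $R$ with $R^c$ and 0 with 1 maps $(f,p,q)$ to $(1-f,1-q,1-p)$, which preserves $D$.

If $r<1$, fix $q:=(1-\sqrt r)/3$ and put $p:=q+\sqrt{r_N+1/N}$. Then $p\to1-2q\in(0,1)$, and $ND\ge b_N$ by (1). Let $\mathbb P_0$ be the null model with success probability $q$, and let $W:=d\mathbb P_0/d\mathbb P_N$. Then

$$\mathbb E_NW^2=\Bigl(1+\frac{f(p-q)^2}{p(1-p)}\Bigr)^N\le\exp\frac{2b_N+1}{p(1-p)}=O(1).$$

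By Cauchy–Schwarz,

$$1-\alpha-o(1)\le\mathbb E_0(1-\phi_N)\le\sqrt{\mathbb E_N(1-\phi_N)\;\mathbb E_NW^2},$$

so the power stays away from 1. Only the unconditional level was used here.

If $r=1$, then (2) holds, so by assumption the level is conditional. Take $(p,q)=(1,0)$. No location falls in $R$ with probability $(1-f)^N\ge e^{-2Nf}$, which stays away from 0. Given such locations, the labels follow the null model $p=q=0$, and $\phi_N$ accepts with probability at least $1-\alpha-o(1)$. Again the power stays away from 1. □

## REFERENCES

Arias-Castro, E., Castro, R. M., Tánczos, E. and Wang, M. (2018). Distribution-free detection of structured anomalies: Permutation and rank-based scans. *J. Amer. Statist. Assoc.* **113** 789–801.

Chvátal, V. (1979). The tail of the hypergeometric distribution. *Discrete Math.* **25** 285–287.

Dümbgen, L. and Walther, G. (2008). Multiscale inference about a density. *Ann. Statist.* **36** 1758–1785.

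Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

Kulldorff, M. (1997). A spatial scan statistic. *Comm. Statist. Theory Methods* **26** 1481–1496.

Rivera, C. and Walther, G. (2013). Optimal detection of a jump in the intensity of a Poisson process or in a density with likelihood ratio statistics. *Scand. J. Statist.* **40** 752–769.

Walther, G. (2010). Optimal and fast detection of spatial clusters with scan statistics. *Ann. Statist.* **38** 1010–1033.

Walther, G. (2022). Tail bounds for empirically standardized sums. arXiv:2109.06371.

Walther, G. and Perry, A. (2022). Calibrating the scan statistic: Finite sample performance versus asymptotics. *J. R. Stat. Soc. Ser. B* **84** 1608–1639.

Yassaee, M. H., Aref, M. R. and Gohari, A. (2013). A technique for deriving one-shot achievability results in network information theory. In *Proc. IEEE International Symposium on Information Theory*.
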